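\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\aeq}{\overset{n}{=}}
\newcommand{\aleq}{\overset{n}{\leq}}
\newcommand{\ageq}{\overset{n}{\geq}}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{nota}{Notation}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{rmk}{Remark}[section]

\title{Optimal Hodge bounds for the Betti numbers of arbitrary $T$-hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Hilbert's sixteenth problem leads one to ask how large the Betti numbers of a real algebraic hypersurface of given degree can be. In high dimensions, many of the known examples come from O. Viro's combinatorial patchworking (\cite{Vir}). This method turns a convex lattice triangulation of a simplex, with signs at its vertices, into a non-singular real algebraic hypersurface $A$ in $\P^n$, called a \textit{$T$-hypersurface}. It is natural to ask which Betti numbers the method can reach.

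We write $\R A$ and $\C A$ for the real and complex parts of $A$, and $b_i$ for the $i$-th Betti number with coefficients in $\Z_2=\Z/2\Z$. The degree of $A$ is always $m$. The notation $X\aleq Y$ stands for $X\leq Y+O(m^{n-1})$, and $\ageq$ and $\aeq$ are defined likewise.

The answer is known for \textit{primitive} triangulations, whose $n$-simplices all have volume $\frac1{n!}$.

\begin{thm*}
\textbf{(\cite{IV}; see \cite{RS} for the exact inequality)} A $T$-hypersurface $A$ in $\P^n$ obtained from a primitive triangulation satisfies $b_i(\R A)\aleq h^{i,n-1-i}(\C A)$ for every $i$. These bounds are asymptotically attained.
\end{thm*}

Without primitivity the inequality fails, as I. Itenberg showed for surfaces (\cite{Ite}). For the number of connected components, Itenberg and E. Shustin found a bound that holds for every triangulation.

\begin{thm*}
\textbf{(\cite{IS})} Every $T$-hypersurface $A$ in $\P^n$ satisfies $b_0(\R A)\aleq \frac{2^{n-1}}{n!}m^n$.
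\end{thm*}

They also bounded the first Betti number of $T$-surfaces. In higher dimensions, two special classes have been studied. S. Dentan announced bounds, with correction terms depending on the triangulation, when all $(n-1)$-simplices are primitive modulo $2$ (\cite{Den}). A. Demory considered \textit{$T^2$-hypersurfaces}, whose triangulations are dilations by $2$ of lattice triangulations (\cite{Dem}). He proved that they satisfy $b_i\aleq h^{i,n-1-i}$ for $i=0,1$, and that certain weighted sums of these inequalities hold. On the side of constructions, C. Arnal obtained hypersurfaces of every dimension at least $2$ with Betti numbers larger than the Hodge numbers (\cite{Arn}).

Here we treat all triangulations and all Betti numbers.

\begin{thm*}
\textbf{\ref{thm_bounds}} Let $A$ be any $T$-hypersurface of degree $m$ in $\P^n$. For $0\leq i\leq n-1$, one has
\[
b_i(\R A)\aleq 2^{n-1-i}\sum_{p=0}^{i}h^{p,n-1-p}(\C A)\aleq 2^{n-1-i}\,\frac{(i+1)^n}{n!}\,m^n .
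\]
Moreover, for every $s\in(0,1]$, one has
\[
\sum_{i=0}^{n-1} s^{2i}\Big(\frac{1+s}{2}\Big)^{n-i}b_i(\R A)\aleq\sum_{p=0}^{n-1}s^{2p}\,h^{p,n-1-p}(\C A).
\]
\end{thm*}

For $i=0$, the first statement is the Itenberg--Shustin bound. For $s=1$, the second one is the asymptotic Smith--Thom inequality $\sum b_i(\R A)\aleq m^n$. Other values of $s$ show that, in high dimensions, the Betti numbers outside the middle third of the indices are exponentially small compared with $m^n$.

\begin{thm*}
\textbf{\ref{thm_third}} If $3i+4\leq n$, then every $T$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies
\[
\sum_{j=0}^i b_j(\R A)=\sum_{j=0}^i b_{n-1-j}(\R A)\aleq \exp\Big(-\frac{3(n-3i-4)^2}{8n}\Big)\,m^n .
\]
\end{thm*}

Our main result is that the factor $2^{n-1-i}$ is the right one. Put
\[
\theta_{i,n}=\lim_{m\to\infty}\frac{\max_A b_i(\R A)}{m^n},\qquad
\alpha_{i,n}=\lim_{m\to\infty}\frac{h^{i,n-1-i}(\C A)}{m^n},
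\]
where $A$ runs over the $T$-hypersurfaces of degree $m$ in $\P^n$. The first limit exists by a result of F. Bihan (\cite{Bih}).

\begin{thm*}
\textbf{\ref{thm_sharp}} Let $i=i(n)$ and let $n$ tend to infinity. If $i=o(\sqrt n)$, then
\[
\theta_{i,n}\sim 2^{n-1-i}\,\alpha_{i,n}\sim 2^{n-1-i}\,\frac{(i+1)^n}{n!}.
\]
If $i=o(n)$, then $\theta_{i,n}=2^{\,n-1-i+o(i+1)}\,\alpha_{i,n}$.
\end{thm*}

By Poincar\'e duality, the same holds for $\theta_{n-1-i,n}$. The methods also give the individual Hodge bounds for the class studied in \cite{Dem}: every $T^2$-hypersurface satisfies $b_i\aleq h^{i,n-1-i}$ for all $i$, and this is sharp up to a factor $1+o(1)$ when $i=o(\sqrt n)$ (Propositions \ref{prop_T2} and \ref{prop_T2_sharp}). We do not determine $\theta_{i,n}$ when $i$ is proportional to $n$. In particular, we do not know whether the middle third can be narrowed.

Section \ref{sec_prelim} reduces the problem to the homology of some subcomplexes of the triangulation. In Section \ref{sec_triang}, we attach to each $n$-simplex a binary code, which counts both critical points and lattice points. Comparing the two counts gives the upper bounds of Section \ref{sec_bounds}. The extremal hypersurfaces are built in Section \ref{sec_sharp}.

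\section{Preliminaries}\label{sec_prelim}

\subsection{Convex subdivisions}

A height function on a finite set $V\subset\R^n$ defines a subdivision of the convex hull of $V$, by projection of the lower faces of the lifted polytope. Such subdivisions are called \textit{convex}. We use the following standard facts (see \cite[Chapter 2]{DRS}).

\begin{itemize}
\item[(S1)] A cell remains a cell if one deletes points of $V$ lying outside it, or adds points with sufficiently large heights.
\item[(S2)] Let $K$ be a convex subdivision, given by a convex piecewise-linear function $\nu$. Let $V$ be a finite subset of its support containing its vertices, and let $\eta:V\to\R$. For small $\delta>0$, the heights $\nu+\delta\eta$ define the refinement of $K$ in which each cell $D$ is subdivided according to $\eta|_{V\cap D}$.
\item[(S3)] In the situation of (S2), some convex triangulation refines $K$ and has vertex set exactly $V$. Indeed, one can take for $\eta$ a generic small perturbation of a strictly convex function.
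\end{itemize}

\subsection{Combinatorial patchworking}

Let $\Delta=\Delta_m^n$ be the simplex in $\R^n$ with vertices $(0,\dots,0)$, $(m,0,\dots,0)$, \dots, $(0,\dots,0,m)$. Let $\tau$ be a convex triangulation of $\Delta$ with integer vertices, and let $\mu:V(\tau)\to\{\pm1\}$ be a sign distribution on its vertex set. For $\varepsilon\in\Z_2^n$, let $g_\varepsilon:\Delta\to\R$ be the function that is affine on each simplex and takes the value $\mu(v)(-1)^{\langle\varepsilon,v\rangle}$ at each vertex $v$. Put $\Gamma_\varepsilon=g_\varepsilon^{-1}(0)$.

Reflect $\Gamma_\varepsilon$ into the orthant indexed by $\varepsilon$. The $2^n$ reflected copies of $\Delta$ form a cross-polytope. Identify antipodal points of its boundary, and let $\widetilde\Gamma$ be the image of the union of the reflected sets $\Gamma_\varepsilon$.

\begin{thm}
\textbf{(\cite{Vir})} Let $\nu$ be a height function defining $\tau$. For small $t>0$, the polynomial $\sum_{v\in V(\tau)}\mu(v)t^{\nu(v)}x^v$ defines a non-singular hypersurface $A$ of degree $m$ in $\P^n$, and $\R A$ is homeomorphic to $\widetilde\Gamma$.
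\end{thm}

These hypersurfaces $A$ are the $T$-hypersurfaces.

\begin{nota}
For $v\in\Z^n$, put $\hat v=(1,v)\in\Z^{n+1}$. For $\xi\in\Z_2^{n+1}$, put
\[
W_\xi=\{v\in V(\tau)\mid \mu(v)(-1)^{\langle\xi,\hat v\rangle}=-1\}.
\]
We denote by $\tau_\xi$ the subcomplex formed by the simplices of $\tau$ having all their vertices in $W_\xi$.
\end{nota}

\begin{lem}\label{lem_subcomplexes}
One has $b_i(\R A)\aeq\sum_{\xi\in\Z_2^{n+1}}b_i(\tau_\xi)$, with an implied constant depending only on $n$.
\end{lem}

\begin{proof}
At most $(n+1)m^{n-1}$ simplices of dimension $n-1$ of $\tau$ lie in $\partial\Delta$. So the sets $\Gamma_\varepsilon\cap\partial\Delta$, and the union $Z$ of their images in $\widetilde\Gamma$, consist of $O(m^{n-1})$ cells. As $H_i(\widetilde\Gamma,Z)=\bigoplus_\varepsilon H_i(\Gamma_\varepsilon,\Gamma_\varepsilon\cap\partial\Delta)$, we get $b_i(\R A)\aeq\sum_\varepsilon b_i(\Gamma_\varepsilon)$.

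The sets $\{g_\varepsilon\leq0\}$ and $\{g_\varepsilon\geq0\}$ deformation retract onto $\tau_{(0,\varepsilon)}$ and $\tau_{(1,\varepsilon)}$, respectively. Their union is contractible and their intersection is $\Gamma_\varepsilon$. By the Mayer--Vietoris sequence, $b_i(\Gamma_\varepsilon)$ differs from $b_i(\tau_{(0,\varepsilon)})+b_i(\tau_{(1,\varepsilon)})$ by at most $1$.
\end{proof}

\subsection{Lattice points and Hodge numbers}

Define the numbers $h_j^*=h_j^*(\Delta)$ by
\[
\sum_{j=0}^n h^*_jt^j=(1-t)^{n+1}\sum_{j\geq0}\#(j\Delta\cap\Z^n)\,t^j .
\]
One has $h_0^*=1$ and, by \cite{DK},
\begin{equation}\label{eq_hodge}
h^*_{p+1}\aeq h^{p,n-1-p}(\C A)\aeq\alpha_{p,n}m^n,\qquad
\alpha_{p,n}=\frac1{n!}\sum_{j=0}^{p}(-1)^j\binom{n+1}{j}(p+1-j)^n .
\end{equation}
Thus the $n!\,\alpha_{p,n}$ are the Eulerian numbers. They increase with $p$ for $p\leq\frac{n-1}2$, and $\alpha_{p,n}$ is the volume of $\{u\in[0,1]^n\mid p\leq u_1+\dots+u_n\leq p+1\}$ (see \cite{Sta}). For $k=i+1$, it follows that
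\begin{equation}\label{eq_euler}
\Big(2-(1+e^{-n/k})^{n+1}\Big)\frac{k^n}{n!}\leq\alpha_{i,n}\leq\sum_{p=0}^i\alpha_{p,n}\leq\frac{k^n}{n!}.
\end{equation}
The first inequality comes from \eqref{eq_hodge} and $(k-j)^n\leq k^ne^{-jn/k}$. The last one holds because the slices with $p\leq i$ lie in the simplex $\Delta^n_k$.

\section{Triangulations, visible faces and parity codes}\label{sec_triang}

Fix a point $O$ in the interior of $\Delta$ that lies on no hyperplane spanned by an $(n-1)$-simplex of $\tau$. In this section, $\sigma$ denotes an $n$-simplex of $\tau$ and $V(\sigma)$ denotes its vertex set.

\begin{defin}
Let $R(\sigma)\subset V(\sigma)$ be the set of vertices at which the barycentric coordinate of $O$ is negative. These are the vertices opposite to the facets of $\sigma$ visible from $O$. The \textit{index} of $\sigma$ is the number $|R(\sigma)|\in\{0,\dots,n\}$.
\end{defin}

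\begin{defin}
The \textit{parity code} of $\sigma$ is
\[
G(\sigma)=\Big\{S\subset V(\sigma)\;\Big|\;\sum_{v\in S}\hat v\in2\Z^{n+1}\Big\}.
\]
It is a vector space over $\Z_2$ under symmetric difference, and its elements have even cardinality. The \textit{degree} of $S\in G(\sigma)$ is the integer
\[
\deg S=|R(\sigma)|+\frac{|S\setminus R(\sigma)|-|S\cap R(\sigma)|}{2}.
\]
\end{defin}

\subsection{A Morse inequality}

The next lemma is a combinatorial form of the count of critical points in \cite{IS}. Its proof uses a line shelling (\cite{BM}). For related bounds on induced subcomplexes of polytopes, see \cite{ANS}.

\begin{lem}\label{lem_morse}
One has $b_i(\R A)\aleq\sum_{|R(\sigma)|=i+1}|G(\sigma)|$.
\end{lem}

\begin{proof}
Let $x\in\Delta$. For all small $\delta>0$, the point $x+\delta(O-x)$ lies in the interior of one and the same $n$-simplex $\sigma(x)$. One has $\sigma(x)=\sigma$ if and only if the barycentric coordinates of $x$ with respect to $\sigma$ are non-negative, and are positive on $R(\sigma)$. Hence, viewing faces as sets of vertices, each face $\rho$ of $\tau$ satisfies $R(\sigma)\subset\rho\subset V(\sigma)$ for exactly one $\sigma$. This includes the empty face, which corresponds to the simplex containing $O$.

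Let $\nu$ be a convex piecewise-linear function defining $\tau$, and let $\nu_\sigma$ be the affine function equal to $\nu$ on $\sigma$. If $\sigma'\neq\sigma(x)$ contains $x$, then $\nu_{\sigma(x)}-\nu_{\sigma'}$ vanishes at $x$ and is positive at $x+\delta(O-x)$. So it is positive at $O$. Therefore, if the $n$-simplices are added one at a time in non-increasing order of $\nu_\sigma(O)$, the faces that appear with $\sigma$ are exactly those with $R(\sigma)\subset\rho\subset V(\sigma)$.

This order filters the augmented chain complex of $\tau_\xi$. The quotient corresponding to $\sigma$ is spanned by the faces $\rho$ with $R(\sigma)\subset\rho\subset V(\sigma)\cap W_\xi$. If it is not zero, it is a shift of the augmented chain complex of the simplex on $(V(\sigma)\cap W_\xi)\setminus R(\sigma)$. So it is acyclic unless
\begin{equation}\label{eq_critical}
V(\sigma)\cap W_\xi=R(\sigma),
\end{equation}
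in which case it has a single generator, of dimension $|R(\sigma)|-1$. Hence the $i$-th reduced Betti number of $\tau_\xi$ is at most the number of simplices of index $i+1$ satisfying \eqref{eq_critical}.

For fixed $\sigma$, condition \eqref{eq_critical} is a square system of affine equations in $\xi$, whose matrix has the vectors $\hat v$ modulo $2$ as rows. The kernel of the transposed matrix is $G(\sigma)$. So the system has either $0$ or $|G(\sigma)|$ solutions. We conclude by summing over $\xi$ and applying Lemma \ref{lem_subcomplexes}.
\end{proof}

\subsection{Counting the elements of the parity codes}

We now use the same visible faces to decompose the cone over $\Delta$ into half-open cones, as in \cite{KV}.

\begin{lem}\label{lem_box}
For every $j$, there are at most $h_j^*$ pairs $(\sigma,S)$ with $S\in G(\sigma)$ and $\deg S=j$.
\end{lem}

\begin{proof}
By the beginning of the previous proof, the cone over $\{1\}\times\Delta$ is the disjoint union of the cones
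\[
\Big\{\sum_{v\in V(\sigma)}\lambda_v\hat v\;\Big|\;\lambda_v\geq0\text{ for all }v,\ \lambda_v>0\text{ for }v\in R(\sigma)\Big\}.
\]
Let $\Pi(\sigma)$ be the set of integer points of this cone with $\lambda_v\in(0,1]$ for $v\in R(\sigma)$ and $\lambda_v\in[0,1)$ otherwise. Each integer point of the cone is, in a unique way, the sum of a point of $\Pi(\sigma)$ and a non-negative integer combination of the vectors $\hat v$. Hence $h_j^*$ is the number of points of $\bigsqcup_\sigma\Pi(\sigma)$ with first coordinate $j$. The map
\[
S\longmapsto\frac12\sum_{v\in S}\hat v+\sum_{v\in R(\sigma)\setminus S}\hat v
\]
injects $G(\sigma)$ into $\Pi(\sigma)$, and the image of $S$ has first coordinate $\deg S$.
\end{proof}

It remains to see that a large code has many elements of small degree.

\begin{lem}\label{lem_code}
Let $\sigma$ have index $k$, and let $s\in(0,1]$. Then
\begin{itemize}
\item[(a)] $|G(\sigma)|\leq2^{n-k}\,\#\{S\in G(\sigma)\mid\deg S\leq k\}$;
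\item[(b)] $s^{2k}\big(\frac{1+s}2\big)^{n+1-k}\,|G(\sigma)|\leq\sum_{S\in G(\sigma)}s^{2\deg S}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $R=R(\sigma)$, $G=G(\sigma)$ and $U=V(\sigma)\setminus R$. The set $U$ has $n+1-k\geq1$ elements.

(a) Consider the linear map $\pi:G\to\Z_2^U$ given by $S\mapsto S\cap U$. The elements of its kernel have degree at most $k$. If $\pi$ is not surjective, then $|G|\leq2^{n-k}|\ker\pi|$ and we are done.

If $\pi$ is surjective, then $|G|=2^{n+1-k}|\ker\pi|$. Pick $u\in U$. Each of the $|\ker\pi|$ elements $S$ with $S\cap U=\{u\}$ meets $R$, because $|S|$ is even, and so has degree at most $k$. In total, at least $2|\ker\pi|$ elements have degree at most $k$.

(b) One has $s^{2\deg S}\geq s^{2k}s^{|S\cap U|}$ and
\[
s^{|S\cap U|}=\prod_{u\in U}\Big(\frac{1+s}2+\frac{1-s}2(-1)^{|S\cap\{u\}|}\Big).
\]
Expanding the product gives a combination of characters of $G$ with non-negative coefficients. The sum of a character over $G$ is $0$ or $|G|$. Keeping only the term $\big(\frac{1+s}2\big)^{|U|}$ gives the inequality.
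\end{proof}

\section{Bounds on the Betti numbers of $T$-hypersurfaces}\label{sec_bounds}

\subsection{Arbitrary triangulations}

\begin{thm}\label{thm_bounds}
Let $A$ be any $T$-hypersurface of degree $m$ in $\P^n$. For $0\leq i\leq n-1$, one has
\begin{equation}\label{eq_individual}
b_i(\R A)\aleq 2^{n-1-i}\sum_{p=0}^{i}h^{p,n-1-p}(\C A)\aleq 2^{n-1-i}\,\frac{(i+1)^n}{n!}\,m^n .
\end{equation}
Moreover, for every $s\in(0,1]$, one has
\begin{equation}\label{eq_weighted}
\sum_{i=0}^{n-1} s^{2i}\Big(\frac{1+s}{2}\Big)^{n-i}b_i(\R A)\aleq\sum_{p=0}^{n-1}s^{2p}\,h^{p,n-1-p}(\C A).
\end{equation}
The implied constants depend only on $n$.
\end{thm}

\begin{proof}
Lemmas \ref{lem_morse}, \ref{lem_code}(a) and \ref{lem_box} give
\[
b_i(\R A)\aleq2^{n-1-i}(h_0^*+\dots+h_{i+1}^*).
\]
Together with \eqref{eq_hodge} and \eqref{eq_euler}, this proves \eqref{eq_individual}.

In a simplex of positive index, every element of the parity code has positive degree. So Lemmas \ref{lem_code}(b) and \ref{lem_box} give
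\[
\sum_{k=1}^n s^{2k}\Big(\frac{1+s}2\Big)^{n+1-k}\sum_{|R(\sigma)|=k}|G(\sigma)|\leq\sum_{j=1}^nh_j^*s^{2j}.
\]
Divide by $s^2$, then apply Lemma \ref{lem_morse} and \eqref{eq_hodge} to obtain \eqref{eq_weighted}.
\end{proof}

\begin{thm}\label{thm_third}
If $3i+4\leq n$, then every $T$-hypersurface $A$ of degree $m$ in $\P^n$ satisfies
\[
\sum_{j=0}^i b_j(\R A)=\sum_{j=0}^i b_{n-1-j}(\R A)\aleq \exp\Big(-\frac{3(n-3i-4)^2}{8n}\Big)\,m^n .
\]
\end{thm}

\begin{proof}
The equality is Poincar\'e duality. Take $s=e^{-x}$ in \eqref{eq_weighted}, with $x\geq0$. As $\frac{1+s}2\geq e^{-x/2}$, the coefficient of $b_j(\R A)$ is at least $e^{-(n+3i)x/2}$ for all $j\leq i$. The description of $\alpha_{p,n}$ as a volume, and the inequality $\sinh x\leq xe^{x^2/6}$, give
\[
\sum_p\alpha_{p,n}e^{-2px}\leq e^{2x}\Big(\int_0^1e^{-2xu}\,du\Big)^n\leq\exp\Big(2x-nx+\frac{nx^2}6\Big).
\]
Hence
\[
\sum_{j=0}^ib_j(\R A)\aleq\exp\Big(-\frac{(n-3i-4)x}2+\frac{nx^2}6\Big)m^n .
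\]
Now choose $x=\frac{3(n-3i-4)}{2n}$.
\end{proof}

\begin{rmk}
These bounds are specific to patchworking. The quartic $(|x'|^2-1)^2+|x''|^2=\frac12$ in $\R^{i+1}\times\R^{n-1-i}$ is homeomorphic to $S^i\times S^{n-1-i}$ and lies in $(-2,2)^n$. Substitute for each variable twice the Chebyshev polynomial of degree $\lfloor m/4\rfloor$ in that variable, and perturb. This gives non-singular hypersurfaces of degree $m$ with $b_i\ageq4^{-n}m^n$. On the other hand, \eqref{eq_individual} gives $\theta_{i,n}\leq(2e(i+1)/n)^n$. So, for $i=o(n)$, combinatorial patchworking misses the maximal value of $b_i$ by a factor superexponential in $n$. For $i=0$, such a gap was found in \cite{Bih}.
\end{rmk}

\subsection{The case of $T^2$-hypersurfaces}

\begin{prop}\label{prop_T2}
Every $T^2$-hypersurface $A$ in $\P^n$ satisfies $b_i(\R A)\aleq h^{i,n-1-i}(\C A)$ for all $i$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem_box} to the triangulation $\frac12\tau$ of $\Delta^n_{m/2}$ and the point $\frac12O$, keeping only $S=\emptyset$. It shows that $\tau$ has at most $h^*_{i+1}(\Delta^n_{m/2})\aeq2^{-n}\alpha_{i,n}m^n$ simplices of index $i+1$. As $|G(\sigma)|\leq2^n$, the result follows from Lemma \ref{lem_morse}.
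\end{proof}

\section{Sharpness of the bounds}\label{sec_sharp}

Put $k=i+1$. Call an integer point \textit{even} if it lies in $2\Z^n$, and \textit{odd} otherwise. We will give the sign $+$ to every vertex, so that the complexes $\tau_{(0,\varepsilon)}$ have only odd vertices. We look for a triangulation with two properties:
\begin{itemize}
\item no simplex has more than $k$ odd vertices;
\item almost every point of $\frac1k\Z^n$ in $\Delta$ is the barycenter of a simplex spanned by $k$ odd vertices that are linearly independent modulo $2$.
\end{itemize}
Each of these simplices then lies in $2^{n-k}$ of the complexes $\tau_{(0,\varepsilon)}$, and no cycle made of them can bound.

\subsection{Cells around integer points}

The basic ingredient is the subdivision that Demory uses in \cite[Section 5.3]{Dem} to produce many connected components. We recall it in other coordinates.

\begin{lem}\label{lem_cells}
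For $d\geq1$, there exist a sublattice $\Lambda_d\subset\Z^d$ of index $d+1$ and a height function $Q_d$ on $\Lambda_d$ with the following property. The subdivision of $\R^d$ defined by $Q_d$ is $\Lambda_d$-periodic, and each of its $d$-cells is a polytope containing exactly one point of $\Z^d\setminus\Lambda_d$. This point, called the \textit{center} of the cell, lies in its interior.
\end{lem}

\begin{proof}
After a linear change of coordinates, we may take the large lattice to be $\Z^d+\Z\cdot\frac1{d+1}(1,\dots,1)$ and the sublattice to be $\Z^d$. Let $\varphi:\R\to\R$ interpolate $t\mapsto t^2$ linearly between consecutive integers, and put $Q_d(x)=\sum_j\varphi(x_j)+\varphi(\sum_jx_j)$. The domains of linearity of this convex function are the integer translates of the hypersimplices
\[
\{x\in[0,1]^d\mid j-1\leq x_1+\dots+x_d\leq j\},\qquad j=1,\dots,d.
\]
They have integer vertices. The non-integer points of the large lattice in $[0,1]^d$ are the points $\frac j{d+1}(1,\dots,1)$ with $1\leq j\leq d$, and the $j$-th of them is interior to the $j$-th hypersimplex.
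\end{proof}

\subsection{A subdivision into joins}

Fix integers $q\geq1$ and $a\geq12$ with $2qa\leq n$. Put $l=qa$ and $r=n-l$, so that $r\geq l$. Let $M$ be a large integer.

Let $J^d$ be the primitive triangulation of $\R^d$ cut out by the hyperplanes $x_j\in\Z$ and $x_j\pm x_{j'}\in2\Z$. The vertices of any of its $d$-simplices form a path that starts at an even point and, at each step, changes one even coordinate by $\pm1$. Every such path of length $d$ occurs.

Write $\R^n=\R^r\times\R^l$. Let $K$ be the image of $J^n$ under the map $(y,z)\mapsto(y,Mz)$, restricted to the cube $[0,mM]^n$. It is convex, since it is cut out by hyperplanes.

\begin{defin}
The \textit{rank} of a vertex $(y,Mz)$ of $K$ is the number of odd coordinates of $z$. A \textit{block} is a simplex of $K$ on which $y$ is constant. For $1\leq j\leq q$, a block has \textit{type} $j$ if the ranks of its vertices form an interval of integers $[b,c]$ with
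\[
|b-(j-1)a|\leq\tfrac a4\quad\text{and}\quad|c-ja|\leq\tfrac a4 .
\]
\end{defin}

A block has at most one type. Each simplex of $K$ is the join of its maximal blocks. A block of dimension $d$ is the dilation by $M$ of a primitive simplex, and we fix a lattice identification of it with $\Delta^d_M$.

We refine $K$ using (S2). The vertices of $K$ get height $0$. In each block $B$ of dimension $d\geq1$, the points of $\Lambda_d$ in the relative interior of $B$ get the heights $Q_d-H_d$, where $H_d$ is a constant. Such points exist because $M$ is large. We choose $H_1,H_2,\dots$ successively, so large that the following holds in each block $B$ of dimension $d$.
\begin{itemize}
\item[(L1)] Each $d$-cell of Lemma \ref{lem_cells} contained in the relative interior of $B$ is a cell of the refinement.
\item[(L2)] If two integer points of $\partial B$ have their midpoint in the relative interior of $B$, then no cell of the refinement contains both.
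\end{itemize}
Condition (L1) can be achieved by (S1). For (L2), note that as $H_d\to\infty$, the lower envelope of the heights stays fixed on $\partial B$ and tends to $-\infty$ at every relative interior point of $B$.

Denote the resulting convex subdivision by $L$. The cells in (L1) are called \textit{marked}. A marked cell $C$ inherits the type of its block, if there is one, and its center is denoted by $u(C)\in\Z^n$. By Lemma \ref{lem_cells}, the number of marked cells in the relative interior of a block of dimension $d$ is
\begin{equation}\label{eq_marked}
\frac d{d+1}\cdot\frac{M^d}{d!}+O(M^{d-1}).
\end{equation}

In a simplex $\Phi$ of $K$, all the points that received a height lie in the maximal blocks of $\Phi$. Affine functions on these blocks can be prescribed independently. So the cells of $L$ in $\Phi$ are exactly the joins of cells, possibly empty, of the maximal blocks.

\begin{lem}\label{lem_unique}
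A cell of $L$ contains at most one marked cell of each type.
\end{lem}

\begin{proof}
Suppose that a cell $D$ contains marked cells $C$ and $C'$ of type $j$, lying in the relative interiors of blocks $B$ and $B'$. Let $\Phi$ be an $n$-simplex of $K$ containing $D$. Then $B$ and $B'$ are faces of $\Phi$.

Both blocks have vertices of ranks $\rho$ and $\rho+1$, where $\rho=(j-1)a+\lfloor a/2\rfloor$. Along the path formed by the vertices of $\Phi$, the rank passes from $\rho$ to $\rho+1$ exactly once, and $y$ never returns to a value it has left. Hence $B$ and $B'$ lie over the same point $y$, and together they span a block $B''$.

If $B''$ differs from both $B$ and $B'$, then $u(C)$ and $u(C')$ lie in $\partial B''$ and their midpoint lies in the relative interior of $B''$. This contradicts (L2). So we may assume that $B'\subset B$. Now $D\cap B$ is a cell of $L$ containing $C$, and $\dim C=\dim B$, so $D\cap B=C$. Thus $C'\subset C$. As $C$ avoids $\partial B$, we get $B'=B$ and $C'=C$.
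\end{proof}

\subsection{Counting the complete cells}

\begin{defin}
A sequence of integers $0=c_0,c_1,\dots,c_q=l$ is \textit{admissible} if $|c_j-ja|\leq\frac a4$ for all $j$. Throw $qa$ balls independently and uniformly into $q$ boxes, and let $c_j$ be the number of balls in the first $j$ boxes. We denote by $P(q,a)$ the probability that this sequence is admissible.
\end{defin}

Choose a $(q-1)$-simplex $\{y_1,\dots,y_q\}$ of $J^r$ and an $l$-simplex $\{z_0,\dots,z_l\}$ of $J^l$, with all points $(y_j,Mz_h)$ in the cube. Order the vertices of each simplex by increasing number of odd coordinates. Choose also an admissible sequence $c$. The blocks
\[
B_j=\mathrm{conv}\{(y_j,Mz_h)\mid c_{j-1}\leq h\leq c_j\},\qquad j=1,\dots,q,
\]
span a simplex of $K$, and $B_j$ has type $j$. Finally, choose a marked cell $C_j$ in the relative interior of each $B_j$. The join $C_1*\dots*C_q$ is a cell of $L$. We call such cells \textit{complete}. A complete cell determines all the choices made.

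Below, the \textit{density} of a family of cells is their number per unit volume, as $m\to\infty$ with $M$ fixed. The choices of $y$, $z$ and $c$ are periodic and the cells have bounded diameter. So the number of complete cells in $\frac12\Delta$ equals their density times the volume of $\frac12\Delta$, up to $O(m^{n-1})$.

\begin{lem}\label{lem_density}
The density of the complete cells is at least $P(q,a)^2e^{-2q/a}\,q^n-O(1/M)$. The faces obtained from complete cells by omitting at least one factor $C_j$ have density $O(1/M)$.
\end{lem}

\begin{proof}
The $(q-1)$-simplices of $J^r$ correspond bijectively to their barycenters. These are the points of $\frac1q\Z^r$ for which each of the numbers $\frac1q,\dots,\frac{q-1}q$ is the distance from some coordinate to $2\Z$. For a uniformly chosen element of $\frac1q\Z/2\Z$, each of these $q-1$ distances has probability $\frac1q$, and so do the distances $0$ and $1$ taken together. So the density of the $(q-1)$-simplices is at least $q^r$ times the probability that $r$ balls leave none of $q$ boxes empty. Since $r\geq l$ and an admissible sequence is strictly increasing, this density is at least $P(q,a)\,q^r$.

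The dilated $l$-simplices of $J^l$ have density $l!/M^l$. Put $d_j=c_j-c_{j-1}$, so that $d_j\geq\frac a2$ and $\sum d_j=l$. By \eqref{eq_marked}, the density of the complete cells is at least
\[
P(q,a)\,q^r\sum_{c\text{ admissible}}\frac{l!}{d_1!\cdots d_q!}\prod_{j=1}^q\frac{d_j}{d_j+1}-O(1/M).
\]
The multinomial coefficients add up to $P(q,a)\,q^l$, and each product is at least $(1+\frac2a)^{-q}\geq e^{-2q/a}$. This proves the first statement. When a factor is omitted, the number of choices of marked cells drops to $O(M^{l-1})$, which proves the second.
\end{proof}

\begin{lem}\label{lem_proba}
One has $P(q,a)\geq1-2e^{-a/(8q)}$. One also has $P(q,a)\geq(2ea)^{-\lceil q/h\rceil}$, where $h=\lfloor a/12\rfloor$.
\end{lem}

\begin{proof}
Let $F_N$ be the empirical distribution function of $N$ independent uniform points of $[0,1]$. The Dvoretzky--Kiefer--Wolfowitz inequality, with Massart's constant (\cite{Mas}), states that $\sup_t|F_N(t)-t|>\lambda$ has probability at most $2e^{-2N\lambda^2}$. Taking $N=qa$ and $\lambda=\frac1{4q}$ gives the first bound.

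For the second one, split the boxes into $g=\lceil q/h\rceil$ consecutive groups of sizes $q_1,\dots,q_g\leq h$, and put $l_\gamma=q_\gamma a\leq a^2$. We use the inequalities $(N/e)^N\leq N!\leq e\sqrt N(N/e)^N$. The probability that each group $\gamma$ receives exactly $l_\gamma$ balls is
\[
\frac{l!}{l^l}\prod_{\gamma=1}^g\frac{l_\gamma^{\,l_\gamma}}{l_\gamma!}\geq\prod_{\gamma=1}^g\frac1{e\sqrt{l_\gamma}}\geq(ea)^{-g}.
\]
Conditionally on this event, the sequence is admissible with probability $\prod_\gamma P(q_\gamma,a)$. By the first bound, each factor is at least $1-2e^{-3/2}>\frac12$.
\end{proof}

\subsection{Arbitrary $T$-hypersurfaces}

\begin{prop}\label{prop_lower}
Let $k=i+1$ and $a=\lfloor\frac n{4k}\rfloor$. If $a\geq12$, then
\[
\theta_{i,n}\geq P(2k,a)^2\,e^{-4k/a}\cdot2^{n-k}\frac{k^n}{n!}.
\]
\end{prop}

\begin{proof}
We use the subdivision $L$ with $q=2k$.

\medskip
\noindent\textbf{The triangulation.} For $1\leq j\leq k$, a \textit{pair of color $j$} is a cell of $L$ of the form $C*C'$, where $C$ and $C'$ are marked cells of types $2j-1$ and $2j$ lying over different points $y$. Associate to it the integer point
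\[
w=u(C)+u(C').
\]
This point lies in the relative interior of $2(C*C')$, so it determines the pair. It is odd, because the two points $y$ are distinct vertices of a simplex of $J^r$.

All the vertices of the dilated subdivision $2L$ are even. By (S3), there is a convex triangulation $\tau'$ refining $2L$ whose vertices are those of $2L$ together with all the points $w$.

If a cell $2D$ of $2L$ contains a point $w$, then the corresponding pair is a face of $D$. By Lemma \ref{lem_unique}, the cell $2D$ contains at most one point $w$ of each color. Hence \textit{no simplex of $\tau'$ has more than $k$ odd vertices}.

\medskip
\noindent\textbf{The odd simplices.} Let $D=C_1*\dots*C_{2k}$ be a complete cell. Then $2D$ is the join of the cells $D_j=2(C_{2j-1}*C_{2j})$. Let $w_j$ be the odd vertex in the relative interior of $D_j$. We claim that $w_1,\dots,w_k$ span a simplex of $\tau'$.

By the previous paragraph, these are the only odd vertices in $2D$. So every vertex of $\tau'$ in $2D$ lies in some $D_j$. Consider the simplex of $\tau'$ whose relative interior contains $\frac1k\sum w_j$. It has the form $\rho_1*\dots*\rho_k$, with $\rho_j\subset D_j$. A point of a join has a unique decomposition, so $w_j$ lies in the relative interior of $\rho_j$. As $w_j$ is a vertex, $\rho_j=\{w_j\}$. This proves the claim.

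Modulo $2$, the first $r$ coordinates of $w_j$ form the indicator vector of the set of coordinates that are odd in $y_{2j}$ and even in $y_{2j-1}$. These $k$ sets are non-empty and pairwise disjoint. So $w_1,\dots,w_k$ are linearly independent modulo $2$. Hence exactly $2^{n-k}$ vectors $\varepsilon\in\Z_2^n$ satisfy $\langle\varepsilon,w_j\rangle=1$ for all $j$.

\medskip
\noindent\textbf{Restriction to $\Delta$.} From now on, the constants in $O(m^{n-1})$ may depend on $M$. Delete the vertices of $\tau'$ outside $\Delta$, and add the missing vertices of $\Delta$ with large heights. By (S1) and (S3), we obtain a convex triangulation $\tau$ of $\Delta$ that contains every simplex of $\tau'$ lying in $\Delta$. The other $n$-simplices of $\tau$ lie within a bounded distance of $\partial\Delta$, so there are $O(m^{n-1})$ of them. Give the sign $+$ to every vertex of $\tau$, and let $A$ be the resulting $T$-hypersurface.

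\medskip
\noindent\textbf{The Betti number.} Let $\Sigma\subset\tau$ consist of the simplices $\{w_1,\dots,w_k\}$ given by the complete cells $D$ with $2D\subset\Delta$, together with their faces. Put $\Sigma_\varepsilon=\Sigma\cap\tau_{(0,\varepsilon)}$. Write $f_j$ for the number of $j$-simplices, with $f_{-1}=0$.

The space of $(k-1)$-cycles of $\Sigma_\varepsilon$ has dimension at least $f_{k-1}(\Sigma_\varepsilon)-f_{k-2}(\Sigma)$. The vertices of $\tau_{(0,\varepsilon)}$ are odd, so none of its $k$-simplices belongs to $\tau'$. Thus its space of $(k-1)$-boundaries has dimension $O(m^{n-1})$. By Lemma \ref{lem_subcomplexes},
\[
b_{k-1}(\R A)\ageq\sum_{\varepsilon}b_{k-1}(\tau_{(0,\varepsilon)})\ageq2^{n-k}f_{k-1}(\Sigma)-2^nf_{k-2}(\Sigma).
\]
The simplex $\frac12\Delta$ has volume $\frac{m^n}{2^nn!}$. A $(k-2)$-simplex of $\Sigma$ is determined by a face of a complete cell in which two factors are omitted. So Lemma \ref{lem_density} gives
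\[
\liminf_{m\to\infty}\frac{b_{k-1}(\R A)}{m^n}\geq2^{n-k}\,P(2k,a)^2e^{-4k/a}\,\frac{(2k)^n}{2^nn!}-O(1/M).
\]
It remains to let $M$ tend to infinity.
\end{proof}

\begin{thm}\label{thm_sharp}
Let $i=i(n)$ and let $n$ tend to infinity. If $i=o(\sqrt n)$, then
\[
\theta_{i,n}\sim 2^{n-1-i}\,\alpha_{i,n}\sim 2^{n-1-i}\,\frac{(i+1)^n}{n!}.
\]
If $i=o(n)$, then $\theta_{i,n}=2^{\,n-1-i+o(i+1)}\,\alpha_{i,n}$.
\end{thm}

\begin{proof}
Put $k=i+1$ and $a=\lfloor\frac n{4k}\rfloor$. In both cases $a\to\infty$.

If $k=o(\sqrt n)$, then $k/a\to0$, and $P(2k,a)\to1$ by Lemma \ref{lem_proba}. Proposition \ref{prop_lower} and Theorem \ref{thm_bounds} give $\theta_{i,n}\sim2^{n-k}k^n/n!$, and \eqref{eq_euler} gives $\alpha_{i,n}\sim k^n/n!$.

For the second statement, we may therefore assume that $k\geq n^{1/3}$. The second bound of Lemma \ref{lem_proba} gives
\[
-\log P(2k,a)=O\big((1+k/a)\log a\big)=o(k).
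\]
By Proposition \ref{prop_lower} and \eqref{eq_euler}, we obtain $\theta_{i,n}\geq2^{n-k-o(k)}\alpha_{i,n}$. Conversely, $\alpha_{p,n}\leq\alpha_{i,n}$ for $p\leq i$, so Theorem \ref{thm_bounds} gives $\theta_{i,n}\leq k\,2^{n-k}\alpha_{i,n}$. As $k=2^{o(k)}$, the proof is complete.
\end{proof}

\begin{rmk}
The hypersurfaces giving the lower bound are defined by polynomials whose non-zero coefficients are all positive.
\end{rmk}

\subsection{$T^2$-hypersurfaces}

For $i=0$, the following statement is due to Demory (\cite{Dem}).

\begin{prop}\label{prop_T2_sharp}
Let $i=o(\sqrt n)$. There exist families $(A_m)_{m\in2\mathbb N}$ of $T^2$-hypersurfaces in $\P^n$ with $b_i(\R A_m)\ageq(1-o(1))\,h^{i,n-1-i}(\C A_m)$, where $o(1)$ refers to $n\to\infty$.
\end{prop}

\begin{proof}
Use the subdivision $L$ with $q=k=i+1$ and $a=\lfloor\frac n{2k}\rfloor$. Refine it to a convex triangulation whose new vertices are the centers of the marked cells that have a type. Give these centers the sign $-$ and all other vertices the sign $+$. Restrict to $\frac12\Delta$ as in the proof of Proposition \ref{prop_lower}, and dilate by $2$.

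The arguments of that proof apply, with marked cells in place of pairs. Apart from $O(m^{n-1})$ exceptions, no simplex has more than $k$ negative vertices, and the $k$ centers in a complete cell span a simplex. All vertices are now even, so the $2^n$ complexes $\tau_{(0,\varepsilon)}$ coincide and contain all these simplices. By Lemmas \ref{lem_subcomplexes} and \ref{lem_density},
\[
b_i(\R A_m)\ageq\Big(P(k,a)^2e^{-2k/a}\,\frac{k^n}{n!}-O(1/M)\Big)m^n .
\]
Take $M$ large in terms of $n$, and apply Lemma \ref{lem_proba} and \eqref{eq_euler}.
\end{proof}

\end{document}
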